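\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[margin=1.3in]{geometry}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\eps}{\epsilon}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\allowdisplaybreaks

\title[Barron Estimates for Many-Body Ground States]{Dimension-Free Barron Estimates and Polynomial-Width Networks for Many-Body Schr\"odinger Ground States}
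\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Schr\"odinger operators on $\bR^d$ whose potential has bounded Barron norm per coordinate, so that the total norm may grow like $d$. If the susceptibility of the associated path measure is bounded, we prove a dimension-free Barron estimate for the logarithm of the ground state. Consequently the ground state is within $\eps$, in $H^1(\bR^d)$ and in total energy, of a Gaussian times the exponential of a two-layer network of width polynomial in $d$ and $1/\eps$. The interaction need be neither weak nor of finite range. The same method gives polynomial width for the ferromagnetic transverse-field Ising model on any graph with bounded susceptibility, and hence throughout the paramagnetic phase on $\bZ^D$.
\end{abstract}

\maketitle

\section{Introduction}

Neural networks have become a standard ansatz for high-dimensional Schr\"odinger equations. The simplest architecture is the two-layer network
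\begin{equation}\label{net}
g_n(x)=c+v^\top x+\sum_{i=1}^n a_i\cos(w_i^\top x+b_i).
\end{equation}
Barron \cite{Barron} showed that the width $n$ needed to approximate a function is controlled by a weighted $L^1$-norm of its Fourier transform. Avoiding the curse of dimensionality thus becomes a question of regularity. For the equation $-\Delta u+Vu=f$ on $\bR^d$, Chen, Lu, Lu and Zhou \cite{CLLZ} proved that $u$ gains two orders in the spectral Barron scale. Their constant comes from the Fredholm alternative, and its growth with $d$ is not estimated.

In a many-body problem there is an obstacle that no better constant can remove. The potential is a sum of at least order $d$ terms, and the ground state $\psi$ can be exponentially hard for \eqref{net} even without interaction (Proposition~\ref{lower}). In practice the network is placed in the exponent, as in the restricted Boltzmann machines of Carleo and Troyer \cite{CT}. This leads to the question:

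\smallskip
\emph{If the potential has bounded Barron norm per coordinate, can $\log\psi$ be approximated by a two-layer network of width polynomial in $d$ and in the inverse of the total error?}
\smallskip

We answer it affirmatively for
\begin{equation}\label{schr}
\calH\psi=-\Delta\psi+V\psi=E\psi\quad\text{in }\bR^d,
\end{equation}
provided that the linear response to external forces is bounded, which is a standard way of excluding a phase transition. Theorem~\ref{main} is the regularity estimate and Theorem~\ref{approx} is the resulting network bound. They cover uniformly convex lattice potentials of any strength with merely summable interactions. Theorem~\ref{ising} treats the transverse-field Ising model, a basic benchmark in \cite{CT}, for every coupling below the quantum critical point.

\subsection{Related works}
Barron regularity on the cube was established in \cite{LLW} for the source problem and in \cite{LL} for the ground state. Quasi-polynomial bounds for general elliptic equations appear in \cite{CLL}. The dimension-free constant of \cite{CHYZ} requires the total Barron norms of the perturbations to be small. For Coulomb systems, \cite{Ys,Eh,MY} determine Barron exponents for a fixed number of electrons. None of these gives polynomial width when the norm of the potential is proportional to $d$.

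For spin systems, Kirkwood and Thomas \cite{KT} expanded $\log\psi$ at weak coupling. Gao and Duan \cite{GD} represent ground states by deep Boltzmann machines, whose amplitudes are sums over hidden configurations. Polynomial bond dimension for tensor networks on the square grid is obtained from a spectral gap in \cite{PEPS}. The closest result on network width that we know is due to Yang, Soleimanifar, Bergamaschi and Preskill \cite{YSBP}. Assuming exponential decay of conditional mutual information on a $D$-dimensional lattice, they obtain depth $O(\log\log d)$ and width $d^{O(\log^{D-1}d)}$. Truncation to neighborhoods of sites is behind that bound. It is quasi-polynomial for $D\ge2$, and it is not available on expanders or for slowly decaying interactions. We do not use such a truncation.

We use the Polchinski flow and its stochastic form \cite{BBD,CE}. Bauerschmidt and Dagallier \cite{BD} combined this flow with the inequality of Ding, Song and Sun \cite{DSS} to prove log-Sobolev inequalities up to criticality, and we borrow that combination. Our parameter $\zeta$ enters as the order parameter does in the control formula for the Parisi equation \cite{AC}. Extrapolation from a perturbative region is the idea behind Barvinok's method \cite{Barv}. Mixing conditions are known to imply analyticity in other settings \cite{DS,SS}, and $\ell^\infty$ estimates for convex potentials go back to \cite{Sj,HS}. The new step is to continue the flow analytically in $\zeta$, from a region where it can be solved inside the Barron algebra.

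\subsection{Notations}
We write $|x|$, $|x|_1$, $|x|_\infty$ for the usual vector norms. For a matrix, $\norm{\cdot}_2$ is the spectral norm, and $\norm{\cdot}_\infty$ is the largest absolute row or column sum. Both are submultiplicative and invariant under transposition, and $\norm{\cdot}_2\le\norm{\cdot}_\infty$. The dot product is bilinear, also on complex vectors. The constants $C$ and $\kappa$ may change from line to line. They depend only on the quantities $K,r,D,a$ introduced below. In particular they never depend on $d$, on the accuracy, or on a discretization.

\section{Main results}

Many-body potentials do not decay, so we allow Fourier transforms to be measures.

\begin{definition}
For $r\ge0$, the spectral Barron space $\calB^r$ consists of the functions $g(x)=\int e^{i\xi\cdot x}\hat g(d\xi)$ on $\bR^d$ with $\norm{g}_{\calB^r}:=\int(1+|\xi|)^r|\hat g|(d\xi)<\infty$. It is a Banach algebra.
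\end{definition}

\begin{assumption}\label{A1}
We have $V=V_0+W$ with $V_0(x)=x^\top Mx$, and for some $K\ge1$:
\begin{itemize}
\item[(i)] $M$ is symmetric, $M\succeq K^{-1}I$ and $\norm{M}_\infty\le K$;
\item[(ii)] $W\in\calB^0$ is real and $\max_j\int|\xi_j|\,e^{|\xi|_1/K}|\hat W|(d\xi)\le K$.
\end{itemize}
\end{assumption}

Condition (ii) only counts the terms of $W$ that involve a given coordinate. It gives $|\nabla W|_\infty\le K$ and $\norm{\nabla^2W}_\infty\le K^2$. The operator $\calH$ has compact resolvent and a unique positive normalized ground state. We write it as
\[
\psi(x)=\exp\big(-\tfrac12x^\top Qx+s(x)\big),\qquad Q=M^{1/2}.
\]

The second hypothesis concerns the discretized Feynman--Kac measure. Let $T$ and $1/\delta$ be positive integers and let $N=T/\delta$. For a mass $m\ge0$ and a force $h\in(\bR^d)^N$, let $\nu_{m,h}$ be the probability measure on paths $\varphi\in(\bR^d)^N$ with density proportional to
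\[
\exp\Big(-\sum_{t=1}^N\Big[\frac{|\varphi_t-\varphi_{t-1}|^2}{4\delta}+\delta\Big(V(\varphi_t)+\frac m2|\varphi_t|^2-h_t\cdot\varphi_t\Big)\Big]\Big),\qquad\varphi_0=0.
\]
The derivative of its mean with respect to $h$ is $\Sigma_{m,h}=\delta\operatorname{Cov}_{\nu_{m,h}}(\varphi)$. For $p\in\{2,\infty\}$ we define the susceptibility
\[
\chi_p(V)=\sup_T\,\limsup_{\delta\to0}\,\sup_{m,h}\norm{\Sigma_{m,h}}_p.
\]

\begin{assumption}\label{A2}
One of the following holds.
\begin{itemize}
\item[(a)] $\chi_\infty(V)\le K$ and $\chi_\infty(V_0)\le K$.
\item[(b)] $\chi_2(V)\le K$, the coordinates are labeled by distinct points of $\bZ^D$, and for some $a\in\ell^1(\bZ^D)$,
\begin{equation}\label{env}
|M_{jk}|+\sup_x|\partial_j\partial_kW(x)|\le a(j-k).
\end{equation}
\end{itemize}
\end{assumption}

Case (a) involves no geometry. Case (b) only asks for a bound on variances. Our regularity theorem is the following.

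\begin{theorem}\label{main}
Suppose that Assumptions~\ref{A1} and~\ref{A2} hold, and let $r\ge1$. For every $\eta\in(0,1)$ there is a real function $s_\eta$ such that
\begin{equation}\label{mainest}
\sup_{x\in\bR^d}|\nabla s(x)-\nabla s_\eta(x)|_\infty\le\eta,\qquad\max_j\norm{\partial_js_\eta}_{\calB^r}\le C\eta^{-\kappa}.
\end{equation}
\end{theorem}

In particular, each $\partial_js$ lies in a real interpolation space between $L^\infty$ and $\calB^r$, with exponent and norm independent of $d$. This is enough for polynomial width.

\begin{theorem}\label{approx}
Suppose that Assumptions~\ref{A1} and~\ref{A2} hold. For every $\eps\in(0,1)$ there is a network \eqref{net} of width $n\le(Cd/\eps)^C$ such that $\psi_n=\exp(-\frac12x^\top Qx+g_n)$ is normalized in $L^2(\bR^d)$ and
\[
0\le\langle\psi_n,\calH\psi_n\rangle-E\le\eps,\qquad\norm{\psi_n-\psi}_{H^1(\bR^d)}\le\eps.
\]
\end{theorem}

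\begin{corollary}\label{convex}
Under Assumption~\ref{A1}, both theorems hold in each of the following cases:
\begin{itemize}
\item[(i)] $\nabla^2V\succeq K^{-1}I$ everywhere and \eqref{env} holds;
\item[(ii)] $\partial_j^2V-\sum_{k\ne j}|\partial_j\partial_kV|\ge K^{-1}$ everywhere, for all $j$.
\end{itemize}
\end{corollary}

For example, (i) applies on every finite subset of $\bZ^D$ to
\[
V(x)=|x|^2+\sum_{j\ne k}\lambda(j-k)\big[(x_j-x_k)^2+2\cos(x_j-x_k)\big],
\]
where $\lambda\ge0$ is summable, however large it is and however slowly it decays.

For ferromagnets the hypothesis reduces to a property of the ground state itself. On functions on $\{\pm1\}^d$ consider the transverse-field Ising Hamiltonian
\[
\calH_Jf(x)=-\sum_jf(x^j)-\tfrac12(x^\top Jx)f(x),
\]
where $x^j$ is $x$ with the $j$-th sign flipped, and $J$ is symmetric with nonnegative entries and zero diagonal. Let $(E,\psi)$ be its ground state, with $\psi$ positive and normalized. Its susceptibility is
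\[
\chi(J)=\max_j\sum_k\int_\bR\big\langle x_j\psi,e^{-|\tau|(\calH_J-E)}x_k\psi\big\rangle\,d\tau.
\]

\begin{theorem}\label{ising}
Suppose that $\norm{J}_\infty\le K$ and $\chi(J)\le K$. For every $\eps\in(0,1)$ there is a network \eqref{net} of width $n\le(Cd/\eps)^C$ with $\max_{x\in\{\pm1\}^d}|\log\psi(x)-g_n(x)|\le\eps$.
\end{theorem}

For the nearest-neighbor model on $\bZ^D$, the space-time two-point function decays exponentially at every coupling below the critical one \cite{BG}. By Griffiths' inequality, $\chi(J)$ is then bounded uniformly over finite subsets of $\bZ^D$. Theorem~\ref{ising} therefore covers the entire paramagnetic phase.

Finally, the network cannot be moved out of the exponent. The next potential satisfies Corollary~\ref{convex}.

\begin{proposition}\label{lower}
Let $V=\sum_j(x_j^2+\cos x_j)$. There is an absolute constant $\vartheta<1$ such that, if $u=e^{-|x|^2/2}\sum_{i\le n}a_i\cos(w_i^\top x+b_i)$ and $\norm{u-\psi}_{L^2}\le\frac12$, then $n\ge\frac38\vartheta^{-2d}$.
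\end{proposition}

\begin{remark}
These are approximation results, and we make no claim about training. The exponents deteriorate as $K$ grows. Assumption~\ref{A2} concerns all time-dependent forces, and we do not know whether a spectral gap alone would suffice. Coulomb singularities and fermions are not covered.
\end{remark}

\section{Proofs}

After discretizing time, we express $\nabla s$ through a stochastic fixed-point equation containing a parameter $\zeta$. The true problem is $\zeta\equiv1$. For small $\zeta$ the equation is a contraction in the Barron algebra. Bounded susceptibility makes its solution holomorphic in a neighborhood of fixed width of a curve from $0$ to $1$. Extrapolation along this curve has polynomial cost.

\subsection{Preliminary lemmas}\label{prelim}

We use one setting for both models. Let $\Lambda$ be a finite set and $\delta>0$. Let $\calA$ be a Banach algebra of complex functions of a parameter $x$, with $\norm{1}_\calA=1$ and $|f(x)|\le\norm{f}_\calA$. We give $\calA^\Lambda$ the maximum norm. For each $x$, let $\Phi_x:\bR^\Lambda\to\bR$ be smooth and satisfy the following condition, with constants $\rho,L>0$.

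\begin{itemize}
\item[(H1)] For $b\in\Lambda$, $\varphi\in\bR^\Lambda$ and $|v|_\infty\le\rho$, we have $\partial_b\Phi_x(\varphi+v)=\sum_\alpha c_{b,\alpha}(\varphi)(x)\,v^\alpha$. Here $\alpha$ runs over multi-indices, $c_{b,\alpha}:\bR^\Lambda\to\calA$ is continuous, and $\sum_\alpha\norm{c_{b,\alpha}(\varphi)}_\calA\,\rho^{|\alpha|}\le L$.
\end{itemize}
Thus $\nabla\Phi_x$ extends holomorphically to the tube $|\operatorname{Im}\varphi|_\infty<\rho$, where it is bounded by $L$. We often omit $x$.

Let $(\Gamma_m)_{m\ge0}$ be continuous positive semidefinite matrices with $\int_0^\infty\norm{\Gamma_m}_2\,dm<\infty$. Let $w$ be a standard Brownian motion in $\bR^\Lambda$ on a probability space $\Omega$, and let $\bE_m$ be conditional expectation given $w$ up to time $m$. Put
\[
B_m=\delta^{-1/2}\int_0^m\Gamma_l^{1/2}dw_l,\qquad F_m(\varphi)=\delta^{-1}\log\bE\exp\big(\delta\Phi(\varphi+B_\infty-B_m)\big).
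\]
For fixed data, all derivatives of $F_m$ in $\varphi$ are bounded uniformly in $m$, and they converge uniformly to those of $F_\infty=\Phi$. The quantitative hypothesis, for $p\in\{2,\infty\}$, is:
\begin{itemize}
\item[(H2)$_p$] $\norm{\Gamma_m}_p\le L(1+m)^{-2}$ and $\norm{\nabla^2F_m(\varphi)}_p\le L$ for all $m,\varphi,x$.
\end{itemize}
In this subsection and the next, constants depend only on $L$ and $\rho$.

For $\zeta:(0,\infty)\to\bC$ and a random vector $Y$, set
\[
\norm{\zeta}=\int_0^\infty\frac{|\zeta(m)|}{(1+m)^2}\,dm,\qquad\calK_\zeta Y=\int_0^\infty\zeta(m)\,\Gamma_m\,\bE_mY\,dm.
\]
Let $\zeta_\theta=\mathbf 1_{[\theta,\infty)}$ for $\theta\in[0,\infty]$. This is a curve of length one joining $\zeta_\infty=0$ to $\zeta_0=1$. Given an initial value that is measurable at time $\theta$, consider
\begin{equation}\label{sde}
dX_m=\Gamma_m\nabla F_m(X_m)\,dm+dB_m,\qquad m\ge\theta.
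\end{equation}
Write $H_m=\nabla^2F_m(X_m)$, and let $U_m$ solve $U_m'=\Gamma_mH_mU_m$ with $U_\theta=I$.

\begin{lemma}\label{lin}
\begin{itemize}
\item[(i)] The processes $\nabla F_m(X_m)$, $\ H_m+\int_\theta^mH_l\Gamma_lH_l\,dl\ $ and $\ H_mU_m$ are bounded martingales on $[\theta,\infty]$.
\item[(ii)] Under \textup{(H2)}$_p$, the operator $I-H_\infty\calK_{\zeta_\theta}$ on $L^p(\Omega;\ell^p(\Lambda))$ has an inverse of norm at most $C$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $e^{\delta F_m}$ solves a backward heat equation, so
\[
\partial_mF+\tfrac1{2\delta}\operatorname{tr}(\Gamma\nabla^2F)+\tfrac12\nabla F\cdot\Gamma\nabla F=0.
\]
Let $\mathcal L$ be the generator of \eqref{sde}. Differentiating once and twice gives $(\partial_m+\mathcal L)\nabla F=0$ and $(\partial_m+\mathcal L)\nabla^2F=-\nabla^2F\,\Gamma\,\nabla^2F$. It\^o's formula proves (i).

For (ii), suppose that $Z-H_\infty\calK_{\zeta_\theta}Z=f$. Put $y_m=\int_\theta^m\Gamma_l\bE_lZ\,dl$ and $q_m=\bE_mZ-H_my_m$. By (i), the drift of $q$ is $H\Gamma Hy-H\Gamma\,\bE_mZ=-H\Gamma q$, and $q_\infty=f$. Hence
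\[
q_m=\bE_m\Big[f+\int_m^\infty H_l\Gamma_lq_l\,dl\Big],\qquad y'=\Gamma(Hy+q),\quad y_\theta=0,\qquad Z=f+H_\infty y_\infty.
\]
Gronwall's inequality, applied to $q$ and then to $y$, gives $\norm{Z}\le C\norm{f}$. Conversely, given $f$, Picard iteration solves the equations for $q$ and $y$. The same computation shows that $H_my_m+q_m$ is a martingale. Its terminal value $Z$ therefore solves the original equation.
\end{proof}

An operator $S$ on a Hilbert sum indexed by $\bZ^{D+1}$ has \emph{envelope} $e\in\ell^1(\bZ^{D+1})$ if its blocks satisfy $\norm{S_{\iota\iota'}}\le e(\iota-\iota')$. The envelope of a product is bounded by the convolution of the envelopes. We need a standard form of Wiener's lemma; see \cite{Bas}.

\begin{lemma}\label{wiener}
If a family of invertible operators has a common envelope and uniformly bounded inverses, then the inverses have a common envelope.
\end{lemma}

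\begin{proof}
Taking the direct sum of the family reduces the claim to one operator $S$. For $y$ in the torus, let $O_y$ multiply the block $\iota$ by $e^{iy\cdot\iota}$. The function $y\mapsto O_ySO_y^{-1}$ has invertible values. Its Fourier coefficients are the diagonals of $S$, whose norms are summable. The Bochner--Phillips theorem \cite{BP} states that the pointwise inverse of such a Banach algebra valued function also has an absolutely convergent Fourier series. Its coefficients are the diagonals of $S^{-1}$.
\end{proof}

\subsection{Analytic continuation from the Barron algebra}

Assume (H1) and (H2)$_\infty$, and consider the equation
\begin{equation}\label{fp}
Y=\nabla\Phi_x(B_\infty+\calK_\zeta Y).
\end{equation}
First let $\norm{\zeta}\le\tau_0:=\rho/(4L^2)$. Using the series in (H1) at $\varphi=B_\infty$, we read \eqref{fp} as an equation in the ball of radius $L$ of the Bochner space $L^\infty(\Omega;\calA^\Lambda)$. On this ball $\norm{\calK_\zeta Y}\le L^2\norm{\zeta}\le\rho/4$. For $\norm{v}\le\rho/2$ the series is bounded by $L$ and has Lipschitz constant at most $L/\rho$. The right side of \eqref{fp} is therefore a contraction of the ball, and has a unique fixed point $Y^\zeta$. In particular
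\begin{equation}\label{small}
\norm{\bE Y^\zeta}_{\calA^\Lambda}\le L.
\end{equation}
The same argument for scalars shows that, for each $x$, the value $Y^\zeta(x)$ is the only solution of \eqref{fp} bounded by $L$.

\begin{proposition}\label{core}
Assume \textup{(H1)} and \textup{(H2)}$_\infty$. For every $\eta\in(0,1)$ there are finitely many $\gamma_k\in\bC$ and $\zeta^k$ with $\norm{\zeta^k}\le\tau_0$, all independent of $x$, such that
\[
\sum_k|\gamma_k|\le C\eta^{-\kappa},\qquad\sup_x\Big|\nabla F_0(0)-\sum_k\gamma_k\,\bE Y^{\zeta^k}(x)\Big|_\infty\le\eta.
\]
\end{proposition}

\begin{proof}
Fix $x$ and work in $L^\infty(\Omega;\bC^\Lambda)$.

$\bullet$ \emph{Real solutions along the curve.} Let $X^\theta$ equal $B$ up to time $\theta$ and solve \eqref{sde} afterwards. Put $Y_\theta=\nabla\Phi(X^\theta_\infty)$. By Lemma~\ref{lin}(i), $\bE_mY_\theta=\nabla F_m(X_m^\theta)$ for $m\ge\theta$. Thus $Y_\theta$ solves \eqref{fp} with $\zeta=\zeta_\theta$, and $\bE Y_0=\nabla F_0(0)$. The map $\nabla F_m$ is an average of values of $\nabla\Phi$, so it is bounded by $L$. It is also $L$-Lipschitz for $|\cdot|_\infty$. Gronwall's inequality gives
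\begin{equation}\label{lip}
\norm{Y_\theta-Y_{\theta'}}\le C\norm{\zeta_\theta-\zeta_{\theta'}}.
\end{equation}

$\bullet$ \emph{A complex neighborhood.} In a ball of radius $1/C$ about $(\zeta_\theta,Y_\theta)$, the vector $B_\infty+\calK_\zeta Y$ stays within $\rho/2$ of the real vector $X^\theta_\infty$. There the map $(\zeta,Y)\mapsto Y-\nabla\Phi(B_\infty+\calK_\zeta Y)$ is holomorphic. By Cauchy's estimates for the norm $|\cdot|_\infty$, its first two derivatives are bounded by $C$. Its derivative in $Y$ at the center is $I-H_\infty\calK_{\zeta_\theta}$, which has a bounded inverse by Lemma~\ref{lin}(ii).

The implicit function theorem gives radii $\tau_1,\tau_2\ge1/C$ with the following property. For $\norm{\zeta-\zeta_\theta}<\tau_1$, equation \eqref{fp} has exactly one solution within $\tau_2$ of $Y_\theta$. This solution is holomorphic in $\zeta$ and lies within $C\norm{\zeta-\zeta_\theta}$ of $Y_\theta$. After decreasing $\tau_1$, \eqref{lip} and uniqueness show that the local solutions agree on overlaps.

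Their expectation is thus a holomorphic function $f$ on the $\tau_1$-neighborhood of the curve. It satisfies $|f|_\infty\le L$ and $f(\zeta_0)=\nabla F_0(0)$. Moreover $f(\zeta)=\bE Y^\zeta(x)$ for $\norm{\zeta}\le\tau:=\min(\tau_0,\tau_1/8)$.

$\bullet$ \emph{Extrapolation.} Let $\phi$ be holomorphic and bounded by $L$ on the disc $|z|<8$. For $l\ge1$ put $\omega=e^{2\pi i/l}$ and $\beta_k=l^{-1}\sum_{j=0}^{l-1}(2\omega^{-k})^j$. Then
\begin{equation}\label{extra}
\Big|\phi(2)-\sum_{k=0}^{l-1}\beta_k\phi(\omega^k)\Big|\le2L\,4^{-l},\qquad\sum_k|\beta_k|\le2^l.
\end{equation}
Indeed, the sum sends $z^j$ to $2^{j\bmod l}$, and the $j$-th Taylor coefficient of $\phi$ is at most $L8^{-j}$.

Choose points $z_0=0,z_1,\dots,z_u=\zeta_0$ on the curve with $\norm{z_{i+1}-z_i}\le\tau$ and $u\le1+1/\tau$. We claim that whenever $\norm{\zeta-z_i}\le\tau$, the value $f(\zeta)$ is within $\eta$ of a combination $\sum\gamma_kf(\zeta^k)$ with $\norm{\zeta^k}\le\tau$ and $\sum|\gamma_k|\le C_i\eta^{-\kappa_i}$.

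This is trivial for $i=0$, with $\kappa_0=0$. Suppose that it holds for $i$, and let $\norm{\zeta-z_{i+1}}\le\tau$. Apply \eqref{extra} to each component of $\phi(z)=f(z_i+z(\zeta-z_i)/2)$, with the least $l\ge1$ such that $2L4^{-l}\le\eta/2$. Then $\phi(2)=f(\zeta)$ and $2^l\le C\eta^{-1/2}$. The induction hypothesis applies to each $\phi(\omega^k)$, and we use it with accuracy $2^{-l-1}\eta$. This proves the claim for $i+1$ with $\kappa_{i+1}=(1+3\kappa_i)/2$. No choice depended on $x$, so the case $i=u$ is the proposition.
\end{proof}

\subsection{From susceptibility to Hessian bounds}\label{schrsec}

We now specialize to \eqref{schr}, with $\Lambda=\{1,\dots,N\}\times\{1,\dots,d\}$ and $\calA=\calB^r$. Throughout, $\delta$ is so small, given $V$ and $T$, that the susceptibilities in Assumption~\ref{A2} bound the corresponding matrices up to an additive constant $1$. Define symmetric matrices by
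\[
\varphi\cdot A_0\varphi=\frac1{2\delta^2}\sum_{t=1}^N|\varphi_t-\varphi_{t-1}|^2,\qquad A=A_0+2M,\qquad R_m=(A+m)^{-1},
\]
where $\varphi_0=0$ and $M$ acts on each time slice. Take $\Gamma_m=R_m^2$, so that $B_\infty-B_m$ has covariance $R_m/\delta$. Let
\[
Px=\frac1{2\delta^2}R_0(x,0,\dots,0),\qquad\Phi_x(\varphi)=-\sum_{t=1}^NW(\varphi_t+P_tx),
\]
where $P_tx=(Px)_t$. Diagonalizing $M$ and applying the discrete maximum principle shows that $0\preceq P_t\preceq I$. Hence $x\mapsto e^{i\xi\cdot P_tx}$ has $\calB^r$-norm at most $(1+|\xi|)^r$. Expanding $e^{i\xi\cdot v_t}$ in the Fourier integral of $\partial_jW$ gives
\[
\sum_\alpha\norm{c_{(t,j),\alpha}(\varphi)}_{\calB^r}\,\rho^{|\alpha|}\le\int|\xi_j|(1+|\xi|)^re^{\rho|\xi|_1}|\hat W|(d\xi).
\]
So (H1) holds with $\rho=1/(2K)$ and $L\le C$. The continuity of the coefficients follows by dominated convergence.

Completing the square shows that, for $h=(A+m)(\varphi+Px)$, the function $F_m(\varphi)+\frac12h\cdot R_mh$ is a constant plus $\delta^{-1}$ times the logarithm of the partition function of $\nu_{m,h}$. Therefore
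\begin{equation}\label{cov}
\Sigma_{m,h}=R_m+R_m\nabla^2F_m(\varphi)R_m.
\end{equation}

\begin{lemma}\label{hess}
Let $p\in\{2,\infty\}$. If $\norm{R_m}_p\le C/(1+m)$ and $\norm{\Sigma_{m,h}}_p\le C$ for all $m,h$, then \textup{(H2)}$_p$ holds with $L\le C$.
\end{lemma}

\begin{proof}
Start \eqref{sde} at time $\theta$ from an arbitrary deterministic point. The function $b(\theta)=\sup_\varphi\norm{\nabla^2F_\theta(\varphi)}_p$ is bounded, and Lemma~\ref{lin}(i) gives
\[
b(\theta)\le K^2+\int_\theta^\infty\norm{R_m}_p^2\,b(m)^2\,dm.
\]
Choose $m_0\le C$ with $\int_{m_0}^\infty\norm{R_m}_p^2\,dm\le1/(2K^2)$. Comparison with the scalar Riccati equation gives $b\le2K^2$ on $[m_0,\infty)$.

For $\theta<m_0$, put $S_m=R_m^{-1}U_mR_\theta$. Then $S_\theta=I$, and $(R_m^{-1})'=I$ gives
\[
S_m'=(R_m+R_mH_mR_m)S_m.
\]
By \eqref{cov}, $\norm{S_{m_0}}_p\le e^{Cm_0}$. Since $H_mU_m$ is a martingale, $H_\theta R_\theta=\bE[H_{m_0}R_{m_0}S_{m_0}]$ has norm at most $C$. So does its transpose $R_\theta H_\theta$. These bounds hold for every starting point and every $\theta<m_0$. The identity
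\[
H_\theta=\bE\Big[H_{m_0}+\int_\theta^{m_0}(H_mR_m)(R_mH_m)\,dm\Big]
\]
now gives $b(\theta)\le C$.
\end{proof}

\begin{proposition}\label{H2}
Under Assumptions~\ref{A1} and~\ref{A2}, we have $\norm{R_m}_\infty\le C/(1+m)$, and \textup{(H2)}$_\infty$ holds with $L\le C$.
\end{proposition}

\begin{proof}
It suffices to prove
\begin{equation}\label{goal}
\norm{R_m}_\infty\le C,\qquad\norm{\Sigma_{m,h}}_\infty\le C.
\end{equation}
Indeed, the maximum principle gives $\norm{(A_0+m)^{-1}}_\infty\le1/m$. The identity $R_m=(A_0+m)^{-1}(I-2MR_m)$ then supplies the decay in $m$, and Lemma~\ref{hess} applies. In case (a), \eqref{goal} is the assumption, because $R_m$ is the matrix $\Sigma_{m,h}$ of $V_0$.

Consider case (b). Since $\norm{R_m}_2\le(2/K+m)^{-1}$, Lemma~\ref{hess} gives (H2)$_2$. Split $\Lambda$ into blocks $\iota\in\bZ^{D+1}$, each consisting of one coordinate and $1/\delta$ consecutive times. Put
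\[
|v|_*=\max_\iota\Big(\delta\sum_{b\in\iota}|v_b|^2\Big)^{1/2}\le|v|_\infty.
\]
An operator with envelope $e$ has norm at most $\norm{e}_{\ell^1}$ for $|\cdot|_*$. Every envelope below depends only on $K,D,a$, because we apply Lemma~\ref{wiener} to the family of all instances with these constants.

$\bullet$ \emph{The Gaussian part.} Let $R_m^0=(A_0+1+m)^{-1}$, which does not mix coordinates. For the weights $\omega_t=e^{\pm t\delta/2}$,
\[
(\omega v)\cdot A_0(\omega^{-1}v)\ge-\delta^{-2}\big(\cosh(\delta/2)-1\big)|v|^2\ge-\tfrac12|v|^2.
\]
Thus $\norm{\omega R_m^0\omega^{-1}}_2\le(m+\frac12)^{-1}$, and the operators $(1+m)R_m^0$ have a common envelope. So do the operators $I+R_m^0(2M-I)$. Their inverses $I-R_m(2M-I)$ are uniformly bounded. By Lemma~\ref{wiener} and the identity $R_m=(I+R_m^0(2M-I))^{-1}R_m^0$, the operators $(1+m)R_m$ have a common envelope.

It follows that $f=R_mv$ and $A_0f=v-(2M+m)f$ satisfy $|f|_*+|A_0f|_*\le C|v|_*$. On each block, $f$ differs from an affine function of time by at most $C|A_0f|_*$. Hence
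\begin{equation}\label{sob}
|R_mv|_\infty\le C|v|_*.
\end{equation}

$\bullet$ \emph{The interacting part.} Start \eqref{sde} from a deterministic point $\varphi$ at time $\theta$. Decompose $L^2(\Omega;\ell^2(\Lambda))$ into the same blocks. The operator $H_\infty$ has an envelope by \eqref{env}. So does $\calK_{\zeta_\theta}$, because conditional expectations are contractions and $(1+m)^2R_m^2$ has an envelope. By Lemma~\ref{lin}(ii) with $p=2$ and Lemma~\ref{wiener}, the inverse of $I-H_\infty\calK_{\zeta_\theta}$ has an envelope.

For a deterministic vector $v$, let $Z=H_\infty U_\infty v$. Lemma~\ref{lin}(i) gives $\bE_mZ=H_mU_mv$, so $\calK_{\zeta_\theta}Z=U_\infty v-v$. Thus
\[
(I-H_\infty\calK_{\zeta_\theta})Z=H_\infty v,\qquad\bE Z=\nabla^2F_\theta(\varphi)v.
\]
We conclude that $|\nabla^2F_\theta(\varphi)v|_*\le C|v|_*$. Together with \eqref{cov}, \eqref{sob} and the symmetry of the matrices, this proves \eqref{goal}.
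\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem~\ref{main}]
For a standard Brownian motion $\beta$ in $\bR^d$, let
\[
Z^V(x)=\bE\exp\Big(-\delta\sum_{t=1}^NV(x+\sqrt2\beta_{t\delta})\Big),\qquad s_{T,\delta}=\log\big(Z^V/Z^{V_0}\big).
\]
Under the weight defining $Z^{V_0}(x)$, the discrete path is Gaussian with mean $Px$ and covariance $R_0/\delta$. Hence $s_{T,\delta}(x)=\delta F_0(0)$ and $\nabla s_{T,\delta}=\delta P^\top\nabla F_0(0)$.

The matrix $\delta P^\top$ has absolute row sums at most $C$. To see this, let $f=R_0v$, so that $\delta P^\top v=f_1/(2\delta)$. By Proposition~\ref{H2}, both $f$ and $A_0f=v-2Mf$ are bounded by $C|v|_\infty$. Summing second differences from $f_0=0$ gives $|f_1|_\infty/\delta\le|f_{1/\delta}|_\infty+|A_0f|_\infty$, as required.

In particular $|\nabla s_{T,\delta}|_\infty\le C$. Apply Proposition~\ref{core} with $\eta/C$ in place of $\eta$, and put
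\[
g=\operatorname{Re}\,\delta P^\top\sum_k\gamma_k\,\bE Y^{\zeta^k}.
\]
By \eqref{small},
\begin{equation}\label{disc}
\sup_x|\nabla s_{T,\delta}-g|_\infty\le\eta,\qquad\max_j\norm{g_j}_{\calB^r}\le C\eta^{-\kappa}.
\end{equation}

The field $g$ is a gradient. Indeed, since $r\ge1$, each $Y=Y^\zeta$ is $C^1$ in $x$ with uniformly bounded derivatives. The bilinear form $\bE[Y\cdot\calK_\zeta Y']$ is symmetric. Using \eqref{fp}, we find
\begin{align*}
&\partial_j\,\bE\big[\Phi_x(B_\infty+\calK_\zeta Y)-\tfrac12Y\cdot\calK_\zeta Y\big]\\
&\qquad=\bE[Y\cdot(Pe_j+\calK_\zeta\partial_jY)]-\bE[Y\cdot\calK_\zeta\partial_jY]=(P^\top\bE Y)_j.
\end{align*}

It remains to remove the discretization. As $\delta\to0$, the Feynman--Kac formula and dominated convergence give $Z^V\to e^{-T\calH}1$ pointwise. Since $W$ is bounded, Mehler's formula shows that $e^{-\calH}1\in L^2$. Hence $e^{TE}e^{-T\calH}1$ converges in $L^2$ to a positive multiple of $\psi$ as $T\to\infty$. The same statements hold for $V_0$, whose ground state is proportional to $e^{-x^\top Qx/2}$. By the uniform Lipschitz bound, $s_{T,\delta}-s_{T,\delta}(0)\to s-s(0)$ locally uniformly along some sequence $(T,\delta)$. Thus $|\nabla s|_\infty\le C$.

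The Fourier measures of the fields $g$ are bounded and tight, so a subsequence converges weakly. The corresponding fields converge locally uniformly to a gradient $\nabla s_\eta$. The first bound in \eqref{disc} passes to the limit in distributions, and the second by lower semicontinuity. This proves \eqref{mainest}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{approx}]
Let $g=\nabla s_\eta$ with $r=1$, and let $S=2+\int(1+|\xi|)|\hat g|(d\xi)\le Cd\eta^{-\kappa}$. Since $g$ is a real gradient, $\hat g$ is parallel to $\xi$ away from the origin. Thus
\[
g(x)=v+\int_{\xi\ne0}\frac\xi{|\xi|}\cos(\xi\cdot x+b(\xi))\,\mu(d\xi),
\]
where $\mu$ is the restriction of $|\hat g|$ to $\xi\ne0$. Let $\bar\mu$ be its mass. If $\bar\mu=0$, no neurons are needed. Otherwise we use the sampling argument of \cite{Barron}. Draw $\xi_1,\dots,\xi_n$ independently from $\mu/\bar\mu$ and set
\[
g_n(x)=c+v\cdot x+\frac{\bar\mu}n\sum_i\frac{\sin(\xi_i\cdot x+b(\xi_i))}{|\xi_i|},
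\]
with $c$ chosen to normalize $\psi_n$. Then $|\nabla g_n|\le S$. With probability at least $\frac12$, the field $\nabla g_n$ is $2S$-Lipschitz. Let $\ell=(d+S^2)/\eta$, and apply Hoeffding's inequality on an $\eta/S$-net of the ball $|x|\le\ell$. For some $n\le CS^2\eta^{-2}d\log(dS/\eta)$ we obtain a realization with
\begin{equation}\label{ball}
|\nabla g_n(x)-\nabla s(x)|\le C\eta\sqrt d\qquad\text{for }|x|\le\ell.
\end{equation}

Write $\langle\cdot\rangle_n$ for the average with density $\psi_n^2$. Integration by parts gives $d=2\langle x^\top Qx-x\cdot\nabla g_n\rangle_n$, and therefore
\begin{equation}\label{mom}
\langle|x|^2\rangle_n\le C\big(d+\langle|\nabla g_n|^2\rangle_n\big).
\end{equation}
So the mass of $\psi_n^2$ outside the ball is at most $C(d+S^2)/\ell^2$. The ground state identity and \eqref{ball} yield
\[
\langle\psi_n,\calH\psi_n\rangle-E=\langle|\nabla g_n-\nabla s|^2\rangle_n\le C\eta^2d+C(d+S^2)^2/\ell^2\le C\eta^2d.
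\]

Inserting this in \eqref{mom} gives $\langle|x|^2\rangle_n\le Cd$. The density $\psi^2$ obeys the same bound. Both densities therefore give mass at least $1-Cd\eta$ to the ball of radius $\eta^{-1/2}$. On that ball, $\log(\psi_n/\psi)$ has oscillation at most $C\sqrt{d\eta}$ by \eqref{ball}. For small $d\eta$ it follows that $\langle\psi_n,\psi\rangle\ge1-C\sqrt{d\eta}$, that is, $\norm{\psi_n-\psi}_{L^2}^2\le C\sqrt{d\eta}$.

Since $|\nabla W|\le K\sqrt d$, we have $\inf V\ge W(0)-Cd$, and the Gaussian trial state gives $E\le W(0)+Cd$. Hence
\[
\norm{\nabla(\psi_n-\psi)}_{L^2}^2\le\langle\psi_n,(\calH-E)\psi_n\rangle+(E-\inf V)\norm{\psi_n-\psi}_{L^2}^2\le Cd\sqrt{d\eta}.
\]
The choice $\eta=\eps^4/(Cd^3)$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{convex}]
In case (i), minus the logarithm of the density of $\nu_{m,h}$ has Hessian at least $\delta K^{-1}I$. The Brascamp--Lieb inequality \cite{BL} gives $\chi_2(V)\le K$.

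In case (ii), the same Hessian divided by $\delta$ is diagonally dominant with margin $K^{-1}$. Run the Langevin dynamics of $\nu_{m,h}$ and $\nu_{m,h'}$ from the same point with the same noise. By the maximum principle, the two solutions stay within $K|h-h'|_\infty$ of each other in $|\cdot|_\infty$. So do the stationary means, and thus $\chi_\infty(V)\le K$. Averaging $\nabla^2V$ over large cubes shows that $V_0$ also satisfies (ii), so $\chi_\infty(V_0)\le K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ising}]
Let $\calA$ be the algebra of functions on $\{\pm1\}^d$, normed by the $\ell^1$-norm of the Walsh coefficients. Let $\Lambda=\{0,\dots,N\}\times\{1,\dots,d\}$ and fix $\lambda\ge0$. For $\sigma\in\{\pm1\}^\Lambda$ put $\pi(\sigma)=\prod_{t\ge1}\prod_j(1+e^{-2\delta}\sigma_{t-1,j}\sigma_{t,j})$, and define
\[
\Phi_x(\varphi)=\delta^{-1}\log\sum_\sigma\pi(\sigma)\,e^{\lambda x\cdot\sigma_0+\delta\varphi\cdot\sigma},\qquad\Gamma_m=\frac{J+KI}{(1+m)^2}\succeq0,
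\]
with $\Gamma_m$ acting on each time slice. By Gaussian integration, $\delta F_m(\varphi)$ is a constant plus the logarithm of the partition function of the ferromagnet with weights
\[
\pi(\sigma)\exp\Big(\frac\delta{2(1+m)}\sum_t\sigma_t^\top J\sigma_t+\lambda x\cdot\sigma_0+\delta\varphi\cdot\sigma\Big).
\]
Thus $\nabla F_m$ is its magnetization and $\nabla^2F_m=\delta\operatorname{Cov}(\sigma)$.

$\bullet$ \emph{Verification of \textup{(H2)}$_\infty$.} For a finite Ising ferromagnet with arbitrary external fields,
\[
0\le\operatorname{Cov}(\sigma_b,\sigma_{b'})\le\langle\sigma_b\sigma_{b'}\rangle_{\text{zero field}}.
\]
The lower bound is the FKG inequality and the upper bound is \cite[Corollary 1.3]{DSS}. By Griffiths' inequality, the right side increases when we set $m=0$, and also when we lengthen the time interval at either end. For fixed $T$, the Lie--Trotter formula shows that these correlations converge as $\delta\to0$, uniformly in the two times. Letting the interval grow to $\bR$ bounds the limits by the integrands in $\chi(J)$. Hence $\norm{\nabla^2F_m}_\infty\le K+1$ for all small $\delta$, uniformly in $m,\varphi,x,\lambda$.

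$\bullet$ \emph{Verification of \textup{(H1)}.} The function $\partial_{(t,j)}\Phi_x(\varphi+v)$ is the magnetization at time $t$ of the single chain $j$. It depends on $x$ only through $x_j$, and a function $f(x_j)$ has $\calA$-norm at most $|f(1)|+|f(-1)|$. So it is enough to treat one chain with arbitrary real fields, perturbed by $\delta\sum_tv_t\sigma_t$. We give power series in $v$ the submultiplicative norm $\norm{\sum c_\alpha v^\alpha}=\sum|c_\alpha|10^{-|\alpha|}$.

The unperturbed chain is Markov in both directions, and $\bE[\sigma_t\mid\sigma_{t-1}]=\mu_t+\gamma_t\sigma_{t-1}$. This conditional mean has the form $(y+e^{-2\delta}\sigma_{t-1})/(1+e^{-2\delta}y\sigma_{t-1})$ with $|y|<1$. Hence $0\le\gamma_t\le e^{-2\delta}$ and $|\mu_t|\le1-\gamma_t$. Write $u\oplus u'=(u+u')/(1+uu')$. The conditional expectation of $\exp(\delta\sum_{l>t}v_l\sigma_l)$ given $\sigma_t$ is proportional to $1+r_t\sigma_t$, where
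\[
r_N=0,\qquad u_t=r_t\oplus\tanh(\delta v_t),\qquad r_{t-1}=\frac{\gamma_tu_t}{1+\mu_tu_t}.
\]
We have $\norm{\tanh(\delta v_t)}\le\tan(\delta/10)\le\delta/5$. If $\norm{r_t}\le\frac14$, then
\[
\norm{u_t}\le\frac{1/4+\delta/5}{1-\delta/20}\le\frac{1+\delta}4\le\frac12,\qquad\norm{r_{t-1}}\le\frac{2\gamma_t}{1+\gamma_t}\norm{u_t}\le\frac{\norm{u_t}}{1+\delta}\le\frac14.
\]
By induction these bounds hold for all $t$. The analogous series $r_t'$ for the times $l<t$ also has norm at most $\frac14$. The perturbed magnetization is $\bar\sigma_t\oplus(r_t'\oplus u_t)$, where $\bar\sigma_t\in[-1,1]$ is the unperturbed one. Since $\norm{r_t'\oplus u_t}\le\frac67$, its norm is at most $13$. So (H1) holds with $\rho=\frac1{10}$ and $L=26$.

$\bullet$ \emph{Conclusion.} Let $\Psi(y)=\log\sum_{\sigma\in\{\pm1\}^d}e^{y\cdot\sigma}\psi(\sigma)$. As $\delta\to0$ and then $T\to\infty$, the $(0,j)$ component of $\nabla F_0(0)$ converges to $\partial_j\Psi(\lambda x)$. The functions within uniform distance $\eta$ of the $\calA$-ball of radius $C\eta^{-\kappa}$ form a closed convex set. By Proposition~\ref{core} and \eqref{small}, this set contains $x\mapsto\partial_j\Psi(\lambda x)$ for every $\lambda\ge0$. Consequently, for $\beta>0$, the function
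\[
\Psi(\beta x)-\Psi(0)=\int_0^\beta x\cdot\nabla\Psi(\lambda x)\,d\lambda
\]
is within $\beta d\eta$ of a real function $f$ with $\norm{f}_\calA\le C\beta d\eta^{-\kappa}$.

The eigenvalue equation gives $\sum_j\psi(x^j)/\psi(x)=-E-\frac12x^\top Jx\le(1+K)d$. Flipping one spin at a time, we obtain
\[
0\le\Psi(\beta x)-\beta d-\log\psi(x)\le d\log\big(1+(1+K)d\,e^{-2\beta}\big).
\]
Choose $\beta=\frac12\log(3(1+K)d^2/\eps)$ and $\eta=\eps/(3\beta d)$. Then $\log\psi$ is within $2\eps/3$ of $f$ plus a constant.

Each Walsh function is a neuron, since $\prod_{j\in I}x_j=\cos(\frac\pi2\sum_{j\in I}(1-x_j))$. Sample $n$ of them with probabilities proportional to the absolute values of the coefficients of $f$. Hoeffding's inequality and a union bound over the $2^d$ points give uniform error $\eps/3$ for some $n\le1+Cd\norm{f}_\calA^2\eps^{-2}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{lower}]
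We use the beam splitter argument of quantum optics; compare \cite{ACR}. Let $\psi_0=\pi^{-d/4}e^{-|x|^2/2}$. The map
\[
u\mapsto k_u(y,z)=u\Big(\frac{y+z}{\sqrt2}\Big)\psi_0\Big(\frac{y-z}{\sqrt2}\Big)
\]
is an isometry from $L^2(\bR^d)$ into the Hilbert--Schmidt kernels. It sends $\psi_0e^{iw\cdot x}$ to a kernel of rank one. For the function $u$ in the statement, $k_u$ therefore has rank at most $2n$.

The kernel $k_\psi$ is the $d$-th tensor power of the kernel for $d=1$, which is a multiple of $\psi_0(y)\psi_0(z)e^{s((y+z)/\sqrt2)}$. This has rank one only if $s$ is affine. But then $V$ would be a polynomial. So the one-dimensional kernel has Hilbert--Schmidt norm $1$ and operator norm $\vartheta<1$. All singular values of $k_\psi$ are thus at most $\vartheta^d$. The Eckart--Young theorem gives $\frac14\ge\norm{u-\psi}_{L^2}^2\ge1-2n\vartheta^{2d}$.
\end{proof}

\begin{thebibliography}{99}

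\bibitem{ACR} J. K. Asb\'oth, J. Calsamiglia, and H. Ritsch, \emph{Computable measure of nonclassicality for light}, Phys. Rev. Lett. 94 (2005), 173602.

\bibitem{AC} A. Auffinger and W.-K. Chen, \emph{The Parisi formula has a unique minimizer}, Comm. Math. Phys. 335 (2015).

\bibitem{Barron} A. R. Barron, \emph{Universal approximation bounds for superpositions of a sigmoidal function}, IEEE Trans. Inform. Theory 39 (1993).

\bibitem{Barv} A. Barvinok, \emph{Combinatorics and Complexity of Partition Functions}, Springer, 2016.

\bibitem{Bas} A. G. Baskakov, \emph{Wiener's theorem and the asymptotic estimates of the elements of inverse matrices}, Funct. Anal. Appl. 24 (1990).

\bibitem{BBD} R. Bauerschmidt, T. Bodineau, and B. Dagallier, \emph{Stochastic dynamics and the Polchinski equation: an introduction}, Probab. Surv. 21 (2024).

\bibitem{BD} R. Bauerschmidt and B. Dagallier, \emph{Log-Sobolev inequality for near critical Ising models}, Comm. Pure Appl. Math. 77 (2024).

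\bibitem{BG} J. E. Bj\"ornberg and G. R. Grimmett, \emph{The phase transition of the quantum Ising model is sharp}, J. Stat. Phys. 136 (2009).

\bibitem{BP} S. Bochner and R. S. Phillips, \emph{Absolutely convergent Fourier expansions for non-commutative normed rings}, Ann. of Math. 43 (1942).

\bibitem{BL} H. J. Brascamp and E. H. Lieb, \emph{On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation}, J. Funct. Anal. 22 (1976).

\bibitem{CT} G. Carleo and M. Troyer, \emph{Solving the quantum many-body problem with artificial neural networks}, Science 355 (2017).

\bibitem{CE} Y. Chen and R. Eldan, \emph{Localization schemes: a framework for proving mixing bounds for Markov chains}, FOCS, 2022.

\bibitem{CHYZ} Z. Chen, L. Huang, M. Yang, and S. Zhou, \emph{Regularity of second-order elliptic PDEs in spectral Barron spaces}, arXiv:2602.19381.

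\bibitem{CLL} Z. Chen, J. Lu, and Y. Lu, \emph{On the representation of solutions to elliptic PDEs in Barron spaces}, NeurIPS, 2021.

\bibitem{CLLZ} Z. Chen, J. Lu, Y. Lu, and S. Zhou, \emph{A regularity theory for static Schr\"odinger equations on $\bR^d$ in spectral Barron spaces}, SIAM J. Math. Anal. 55 (2023).

\bibitem{DSS} J. Ding, J. Song, and R. Sun, \emph{A new correlation inequality for Ising models with external fields}, Probab. Theory Related Fields 186 (2023).

\bibitem{DS} R. L. Dobrushin and S. B. Shlosman, \emph{Completely analytical interactions: constructive description}, J. Stat. Phys. 46 (1987).

\bibitem{Eh} V. Ehrlacher, \emph{Cut-off Jastrow factors and spectral Barron regularity of Coulombic electronic wave functions}, arXiv:2607.02492.

\bibitem{GD} X. Gao and L.-M. Duan, \emph{Efficient representation of quantum many-body states with deep neural networks}, Nat. Commun. 8 (2017).

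\bibitem{HS} B. Helffer and J. Sj\"ostrand, \emph{On the correlation for Kac-like models in the convex case}, J. Stat. Phys. 74 (1994).

\bibitem{KT} J. R. Kirkwood and L. E. Thomas, \emph{Expansions and phase transitions for the ground state of quantum Ising lattice systems}, Comm. Math. Phys. 88 (1983).

\bibitem{LL} J. Lu and Y. Lu, \emph{A priori generalization error analysis of two-layer neural networks for solving high dimensional Schr\"odinger eigenvalue problems}, Commun. Amer. Math. Soc. 2 (2022).

\bibitem{LLW} Y. Lu, J. Lu, and M. Wang, \emph{A priori generalization analysis of the deep Ritz method for solving high dimensional elliptic partial differential equations}, COLT, 2021.

\bibitem{MY} P. Ming and H. Yu, \emph{Sharp Barron regularity results for Coulombic many-electron wave functions}, arXiv:2608.22252.

\bibitem{PEPS} OpenAI, \emph{Polynomial PEPS approximation of gapped square-grid ground states}, preprint, 2026, github.com/openai/math.

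\bibitem{SS} S. Shao and K. Shi, \emph{Coupling independence implies zero-freeness}, arXiv:2610.12456.

\bibitem{Sj} J. Sj\"ostrand, \emph{Potential wells in high dimensions I}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 58 (1993).

\bibitem{YSBP} T.-H. Yang, M. Soleimanifar, T. Bergamaschi, and J. Preskill, \emph{When can classical neural networks represent quantum states?}, arXiv:2410.23152.

\bibitem{Ys} H. Yserentant, \emph{The regularity of electronic wave functions in Barron spaces}, arXiv:2502.17950.

\end{thebibliography}

\end{document}
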